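# Identification of orders, parameters and delays of non-commensurate fractional order chaotic systems from one trajectory: exact recovery without noise and the optimal rate with noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Gao, Fei, Xu, Deng and Qi estimated the orders and parameters of non-commensurate fractional chaotic systems by a stochastic search, with numerical evidence only. They left open the cases of unknown equations, unknown delays and noise. We treat these cases for the Grünwald–Letnikov scheme that they use, and prove error bounds. Without noise, all global minimizers of their objective are obtained from one polynomial of degree at most $m+1$ per equation, where $m$ is the number of terms in the equation. With noise in the equations, a recursive linear estimator finds each order from one trajectory of length $N$ with error $O(N^{-1/2}+m\,\mathrm{polylog}/N)$. The leading term is minimax optimal in $N$ and in the confidence level. It depends on the dynamics only through a Lipschitz constant. No stability, mixing or excitation condition is assumed, and the size of the trajectory enters only through logarithms. The rate $N^{-1/2}$ persists when the equations are unknown members of a reproducing kernel Hilbert space. For polynomial equations, the coefficients and delays are recovered too.

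## 1. Introduction

Control and synchronization of a fractional chaotic system require its orders and parameters, and these are often unknown. Three ways of finding them have been studied.

- **Lyapunov way.** A response system is synchronized with the data by an adaptive law designed for the system at hand, as in [2].
- **Search way.** Gao et al. [1] minimize a trajectory mismatch by cuckoo search combined with differential evolution (CSODE). They report success rates between 56% and 100% after about 24,000 evaluations of the objective. Later work treats delays by similar searches [3, 4], or uses sparse regression with a parameterized operator [5].
- **Statistical way.** Yaghooti, Li and Sinopoli [6] identify nonlinear systems from designed experiments in which the state is reset. Chatterjee and Pequito [7] analyse a truncated linear model. The strongest single-trajectory result known to us is that of Zhang et al. [8], for linear systems with Gaussian noise and no delay. They assume stability, a positive separation gap, and excitation and localization conditions. Their grid search then has order error $\mathrm{poly}(n,1/\delta)N^{-1/2}$ with probability $1-\delta$, up to logarithms and system-dependent constants.

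We consider the system
$$D_t^{q_i}x_i(t)=\tilde f_i\big(x(t),x(t-\tau)\big),\qquad i=1,\dots,n,$$
in the discrete form used in [1]. The objective of [1] is
$$F=\sum_k\|x_k-\tilde x_k\|_2 ,$$
where $\tilde x$ is the trajectory of a candidate system with the same initial values.

Chaotic systems are nonlinear, so [8] does not cover them. Guarantees for nonlinear systems such as [9, 10] concern operators that are linear in the unknown parameters, which excludes an unknown order. To our knowledge, no finite-sample bound was available for the orders of a nonlinear system observed along one noisy trajectory.

Theorem 1 below solves the noise-free problem of [1] exactly. The main result is Theorem 2, which bounds the error in the orders for noisy nonlinear systems with delays. It removes the four conditions of [8] and replaces their factor $\mathrm{poly}(n,1/\delta)$ by $\sqrt{\log(1/\delta)}$ in the leading term. Theorem 3 treats coefficients and delays, and Theorem 4 gives the matching lower bound.

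Several ingredients come from earlier work. Reading an order from two consecutive memory weights appears in [6]. The use of process noise to obtain small-ball bounds follows [9, 11]. Estimating one parameter beside an unknown function follows Robinson [12]. Our regression step belongs to the family of online debiasing methods [13–15], and its feedback term is akin to defensive forecasting [16].

The rest is organized as follows. Section 2 gives the model, solves its noise-free form, and shows that noise excites the memory. Section 3 describes the regression step. Section 4 gives the identification method, its error bounds and examples. Section 5 concludes.

## 2. Mathematical model for orders, parameters and delays

### 2.1. The model

Write $(1-z)^q=\sum_{j\ge0}c_j(q)z^j$. Then $c_0=1$ and
$$(j+1)c_{j+1}(q)=(j-q)c_j(q),\tag{1}$$
so $c_j$ is a polynomial of degree exactly $j$.

Order the entries $x_{i,k}$ first by the time $k$ and then by the component $i$. Fix a largest delay of $L\ge1$ steps. The *window* $\xi_{i,k}$ consists of the entries that precede $x_{i,k}$ and have time at least $k-L$. The model is
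$$\Delta^{q_i}x_{i,k}:=\sum_{j=0}^k c_j(q_i)x_{i,k-j}=f_i(\xi_{i,k})+w_{i,k},\qquad 1\le k\le N.\tag{2}$$
The values at times $1-L,\dots,0$ are known constants. The factor $h^{q_i}$, where $h$ is the step, is absorbed in $f_i$. With $L=1$ and $w=0$, the model contains scheme (20) of [1] with full memory. The Caputo variant is obtained by applying (2) to $x-x_0$.

We write $f_i=\langle\theta_i,\varphi_i\rangle$, with a known feature map $\varphi_i$ and an unknown vector $\theta_i$. A dictionary of $m$ terms corresponds to sub-model C of [1]. A dictionary of all monomials in the window, or an infinite-dimensional feature map, corresponds to their sub-model A, in which the equations are unknown.

### 2.2. The sub-model without noise

Let $w=0$ and $\varphi_i\in\mathbb R^m$. The scheme is explicit. Hence a candidate has $F=0$ exactly when, for each $i$, its pair $(q',\theta')$ satisfies
$$\Delta^{q'}x_{i,k}=\langle\theta',\varphi_i(\xi_{i,k})\rangle,\qquad 1\le k\le N,\tag{3}$$
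on the observed data.

**Theorem 1.**

(a) *Let $k_0\ge0$ be the first time with $x_{i,k_0}\ne0$, and let $N\ge k_0+m+1$. Every $q'$ that occurs in a solution of (3) is a root of an explicit nonzero polynomial of degree at most $m+1$. Thus all global minimizers of $F$ are found by solving one polynomial equation and at most $m+1$ linear systems for each $i$.*

(b) *Let each dictionary consist of $m$ distinct monomials in $(x_{1,k},\dots,x_{i-1,k},x_{i,k-1},\dots,x_{n,k-1})$, and let $x_0$ have no zero entry. Write $\theta_i=h^{q_i}\vartheta_i$. Restrict each pair $(q_i,\vartheta_i)$ to a compact search box that contains the true pair and in which the order is at least $\kappa>0$. If $(q_1,\dots,q_n)$ lies outside a proper algebraic set, then for all sufficiently small $h$ the first $m+1$ steps determine every pair uniquely.*

In (b), the number of steps equals the number of unknowns of the equation.

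*Proof.* (a) The $m+1$ vectors $\varphi_i(\xi_{i,k})$, $k_0<k\le k_0+m+1$, satisfy a nontrivial relation $\sum_k a_k\varphi_i(\xi_{i,k})=0$. By (3), $q'$ is a root of $\sum_k a_k\Delta^{q'}x_{i,k}$. The polynomial $\Delta^{q'}x_{i,k}$ has degree exactly $k-k_0$ in $q'$. These degrees are distinct, so the sum is not the zero polynomial. For each root, (3) is linear in $\theta'$.

(b) Suppose that a second solution $(q',\theta')$ exists along a sequence $h\to0$. Both $\theta_i$ and $\theta'$ are $O(h^\kappa)$, and $x_{j,k}\to x_{j,0}c_k(-q_j)$. Subtracting the two equations for $k=1$ gives $(q_i-q')x_{i,0}=O(h^\kappa)$, so $q'\to q_i$.

Now subtract the equations for $k=1,\dots,m+1$. This shows that a square matrix is singular. Its first column is the divided difference of $q\mapsto\Delta^qx_{i,k}$ at $q_i,q'$, and its other columns are the features. In the limit, up to nonzero column factors, the columns become
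$$\frac1k\qquad\text{and}\qquad\prod_j c_{k-\epsilon_j}(-q_j)^{\alpha_j}.$$
Here $\alpha$ runs over the exponents of the dictionary, $\epsilon_j=0$ for $j<i$, and $\epsilon_j=1$ otherwise.

It remains to show that this determinant is a nonzero polynomial in the orders. Put $q_j=y^{\omega_j}$, with positive integers $\omega_j$ chosen so that the numbers $\langle\alpha,\omega\rangle$ are distinct. Entry $(k,\alpha)$ has degree $k\langle\alpha,\omega\rangle$ in $y$, minus a constant that depends only on $\alpha$.

By the rearrangement inequality, the terms of highest degree place the nonconstant monomials in the last rows, in increasing order of $\langle\alpha,\omega\rangle$. The remaining minor is $1$. If the constant monomial is present, it is instead $\det\left(\begin{smallmatrix}1&1\\1/2&1\end{smallmatrix}\right)\ne0$. So the leading coefficient does not vanish. ∎

### 2.3. The sub-model with noise

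Fix $0<\kappa\le1/2$ and let all orders lie in $Q=[\kappa,2-\kappa]$. We make two assumptions.

**(N)** The $w_{i,k}$ are independent and satisfy $\mathbb Ee^{uw_{i,k}}\le e^{u^2\sigma^2/2}$ for all real $u$. Each has an absolutely continuous density $\pi$ with Fisher information $\int(\pi')^2/\pi\le\sigma_0^{-2}$.

Then $\sigma_0\le\sigma$, and for Gaussian noise one can take $\sigma_0=\sigma$. Bounded noise, such as noise with a $\cos^2$ density, is allowed.

**(F)** Fix $B\ge\sigma$. On the box where all entries have modulus at most $B$, we have $f_i=\langle\theta_i,\varphi_i\rangle$ with $\|\varphi_i\|\le1$ and $\|\theta_i\|\le R$. The measurable map $\varphi_i$ takes values in $\mathbb R^m$ or in a separable Hilbert space. If $\Lambda_{i'ij}$ is the Lipschitz constant of $f_{i'}$ on the box in its argument of component $i$ and lag $j$, then $\sum_{i',j}\Lambda_{i'ij}^2\le\Lambda^2$ for every $i$.

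For a linear field $Ax$, the number $\Lambda$ is the largest column norm of $A$.

Let $\mathcal E$ be the event that $|x_{i,k}|\le B$ for all $i$ and all $k\le N$. Our bounds concern this event. Clipping the arguments of each $f_i$ to $[-B,B]$ changes neither $\mathcal E$ nor the trajectory on $\mathcal E$. In the proofs we may therefore assume that the Lipschitz bounds hold globally.

### 2.4. What the memory reveals about the order

The equation $f_i$ can imitate the weights $c_1,\dots,c_L$, but it cannot imitate later ones. The next lemma shows that two later weights determine the order stably.

**Lemma 1.** *For $q,q'\in Q$ we have $\sum_jc_j(q)^2\le6$ and $\sum_j|c_j(q)-c_j(q')|\le C_\kappa|q-q'|$. Moreover,*
$$|q-q'|\le C_{L,\kappa}\sum_{j=L+1}^{L+2}|c_j(q)-c_j(q')|.\tag{4}$$

*Proof.* By Parseval's identity, $\sum_j c_j^2$ is the mean of $|1-z|^{2q}$ on the unit circle. By Jensen's inequality this is at most $6^{q/2}\le6$.

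For $j\ge2$ we have $c_j=(q-1)\chi_j$, where
$$\chi_j(q)=\frac{q}{j(j-1)}\prod_{l=1}^{j-2}\Big(1+\frac{1-q}{l}\Big).$$
On $Q$ this gives $\kappa^2j^{-3}\le\chi_j\le Cj^{-1-\kappa}$ and $|\chi_j'|\le C(\kappa^{-1}+\log j)\chi_j$. The second claim follows by summation.

For (4), take $j=L+1$ and let $\Sigma$ be the sum on its right side. By (1),
$$(q'-q)c_j(q)=(j+1)\big(c_{j+1}(q)-c_{j+1}(q')\big)-(j-q')\big(c_j(q)-c_j(q')\big).$$
Hence $|q-1||q-q'|\le(j+1)\Sigma/\min\chi_j$. We also have
$$(q-q')\chi_j(q')=c_j(q)-c_j(q')-(q-1)\big(\chi_j(q)-\chi_j(q')\big).$$
The right side has modulus at most $\Sigma+\max|\chi_j'|\,|q-1||q-q'|$, which proves (4). ∎

The following lemma takes the place of an excitation assumption. It says that an entry of the trajectory cannot be predicted accurately even when the next few states are known. Put
$$J=L+3,\qquad \rho_0=\frac{\sigma_0}{3+\Lambda},$$
and let $\mathcal F_k$ be generated by the entries up to time $k$.

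**Lemma 2.** *Let $k\ge J$. Let $U$ be the vector of entries that precede $x_{i,k}$ and have time greater than $k-J$. Suppose that a Borel set $A$, which may depend on $\mathcal F_{k-J}$, meets every line parallel to one fixed coordinate axis in length at most $\varepsilon$. Then*
$$\mathbb P(U\in A\mid\mathcal F_{k-J})\le\frac{\varepsilon}{2\rho_0}.$$

*Proof.* Condition on $\mathcal F_{k-J}$. Solving (2) for the noise gives a map $W$ from $U$ to the corresponding noise values. Its component $W_a(u)$ equals $u_a$ plus a Lipschitz function of the earlier coordinates. So $W$ is bi-Lipschitz and preserves volume.

The density of $U$ is therefore $p=\Pi\circ W$, where $\Pi\in W^{1,1}$ is the product of the noise densities $\pi_a$. Bi-Lipschitz changes of variables preserve $W^{1,1}$ and obey the chain rule [17, Theorem 2.2.2]. With $\partial$ the derivative along the given axis, we obtain
$$\int|\partial p|=\mathbb E\Big|\sum_a\frac{\pi_a'}{\pi_a}(w_a)\,\partial W_a(U)\Big|.$$

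The factor $\partial W_a(U)$ depends only on coordinates before $a$. The score $(\pi_a'/\pi_a)(w_a)$ is independent of those coordinates, has mean zero, and has variance at most $\sigma_0^{-2}$. So the summands are orthogonal. By Lemma 1 and (F),
$$\sum_a(\partial W_a)^2\le(\sqrt6+\Lambda)^2 .$$
Hence $\int|\partial p|\le1/\rho_0$.

On almost every line parallel to the axis, the supremum of $p$ is at most half the integral of $|\partial p|$ along that line. Fubini's theorem finishes the proof. ∎

## 3. Recursive least squares with a feedback instrument

We need one coefficient $b$ of a regression
$$Y_t=bg_t+\langle\beta,Z_t\rangle+w_t+e_t,\qquad 1\le t\le T.\tag{5}$$
For some filtration $(\mathcal H_t)$, the regressors $g_t,Z_t$ are $\mathcal H_{t-1}$-measurable. The noise $w_t$ is $\mathcal H_t$-measurable and conditionally $\sigma$-sub-Gaussian. The errors $e_t$ are arbitrary. The usual least squares bound for $b$ contains the square root of the dimension of $Z_t$, and we want to avoid this factor.

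### 3.1. Recursive least squares

For a real sequence $u$, put
$$V_t=I+\sum_{s\le t}Z_sZ_s^\top,\qquad \eta_t=\langle Z_t,V_{t-1}^{-1}Z_t\rangle,\qquad \hat u_t=\Big\langle Z_t,V_{t-1}^{-1}\sum_{s<t}u_sZ_s\Big\rangle .$$
Let $Z$ have rows $Z_t$, and let $V=V_T$. The Cholesky factorization of $I+ZZ^\top$ gives the standard identities
$$[u,u']:=u^\top(I+ZZ^\top)^{-1}u'=\sum_t\frac{(u_t-\hat u_t)(u_t'-\hat u_t')}{1+\eta_t},\qquad \det V=\prod_t(1+\eta_t).\tag{6}$$
We also use
$$(I+ZZ^\top)^{-1}=I-ZV^{-1}Z^\top,\qquad (I+ZZ^\top)^{-1}Z=ZV^{-1}.\tag{7}$$

### 3.2. The instrument

**Algorithm 1** (one coefficient, with gain $\gamma\ge1$).

1. For $t=1,\dots,T$, compute $\hat v_t$ from $v_1,\dots,v_{t-1}$ and set
$$r_t=\frac{g_t-\hat v_t}{(1+\gamma)\sqrt{1+\eta_t}-\gamma},\qquad v_t=g_t+\gamma r_t .$$
2. Output $\hat b=[v,Y]/[v,g]$, or $0$ if the denominator vanishes.

Each $r_t$ is known before $w_t$ occurs. Feeding it back into $v$ keeps $r$ nearly orthogonal to the columns of $Z$.

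### 3.3. The error

**Proposition 1.** *Let $T\ge32$, $\rho>0$, $\Gamma>0$ and $0<\delta<1$. Outside an event of probability $\delta$, the conditions*
$$\|r\|^2\ge T\rho^2/32,\qquad \log\det V\le\Gamma,\qquad \|e\|\le\sigma$$
*imply, with an absolute constant $C$,*
$$|\hat b-b|\le\frac{C\sigma}{\rho\sqrt T}\left(\sqrt{\log\frac3\delta}+\sqrt{\frac{\Gamma+\log(1+\|g\|^2/\rho^2)+\|\beta\|^2/\sigma^2}{\gamma}}\right).$$

*Proof.* Put $D=[v,g]$, $G=[g,g]$ and $s=\|Z^\top r\|_{V^{-1}}$. The definition of $r_t$ gives $v_t-\hat v_t=(1+\gamma)\sqrt{1+\eta_t}\,r_t$. By (6) and (7),
$$[v,v]=(1+\gamma)^2\|r\|^2,\qquad [r,r]=\|r\|^2-s^2 .$$
Since $v-g=\gamma r$, polarization gives
$$2D=G+(1+2\gamma)\|r\|^2+\gamma^2s^2.\tag{8}$$

We use the self-normalized inequality of [18], which also holds in separable Hilbert spaces [19]. It states that for predictable vectors $X_t$ and $M=I+\sum X_tX_t^\top$, with probability at least $1-\delta/3$,
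$$\Big\|\sum_t w_tX_t\Big\|_{M^{-1}}^2\le\Omega^2:=\sigma^2\big(\log\det M+2\log(3/\delta)\big).$$
Apply it to $X_t=(g_t/\rho,Z_t)$. Taking a Schur complement gives
$$\|Z^\top w\|_{V^{-1}}^2+\frac{[g,w]^2}{\rho^2+G}\le\Omega^2,\qquad \det M=\Big(1+\frac G{\rho^2}\Big)\det V .$$

Now $D(\hat b-b)=[g,Z\beta+w]+\gamma[r,Z\beta+w]+[v,e]$. By (7), the Cauchy–Schwarz inequality and $[Z\beta,Z\beta]\le\|\beta\|^2$,
$$\begin{aligned}
|[g,Z\beta+w]|&\le(\Omega+\|\beta\|)\sqrt{G+\rho^2},\\
|[r,Z\beta+w]|&\le|r^\top w|+(\Omega+\|\beta\|)s,\\
|[v,e]|&\le(1+\gamma)\|r\|\,\sigma .
\end{aligned}$$
Since $\|r\|\ge\rho$, identity (8) gives $\sqrt{G+\rho^2}+\gamma s\le2\sqrt D$. It also gives $D\ge\gamma\|r\|^2$. Therefore
$$|\hat b-b|\le\frac{|r^\top w|}{\|r\|^2}+\frac{2(\Omega+\|\beta\|)}{\sqrt\gamma\,\|r\|}+\frac{2\sigma}{\|r\|}.\tag{9}$$

For every real $y$, the variable $\exp\{(y\,r^\top w-y^2\|r\|^2/2)/\sigma^2\}$ has mean at most $1$. Markov's inequality then gives, for $y>0$,
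$$\mathbb P\big(|r^\top w|\ge y\|r\|^2,\ \|r\|^2\ge T\rho^2/32\big)\le2\exp\{-y^2T\rho^2/(64\sigma^2)\}.$$
Take $y=8\sigma\rho^{-1}\sqrt{\log(3/\delta)/T}$ and insert the result in (9), using $G\le\|g\|^2$. ∎

## 4. An identification method for non-commensurate fractional order chaotic systems

### 4.1. The method

The distant memory depends nonlinearly on the order, but it is linear in a few computable features. Let $a_{j,l}$ be the coefficient of $z^j$ in $(1-z)\log^l(1-z)/l!$, and put
$$\psi_{l,k}=\sum_{j=J}^ka_{j,l}\,x_{i,k-j}.$$
Expanding $(1-z)^q=(1-z)e^{(q-1)\log(1-z)}$ turns (2) into
$$x_{i,k}=f_i(\xi_{i,k})-\sum_{j=1}^{L+2}c_j(q_i)x_{i,k-j}-\sum_{l\ge1}(q_i-1)^l\psi_{l,k}+w_{i,k}.\tag{10}$$
We treat all coefficients in (10) as free, so that no search is needed.

Choose an integer
$$\lambda\ge\log\big[N(3+\Lambda)(1+(B+R)/\sigma_0)\big].$$
Put $T=\lfloor N/J\rfloor$ and $\Gamma_0=3\lambda(L+2+4\lambda)$. There are two versions of the method.

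| Version | Scale $\mu$ | $\Gamma$ | $R_*$ |
|---|---|---|---|
| Dictionary of $m$ terms | $R/\sigma$ | $\Gamma_0+2m\lambda$ | $0$ |
| Kernel (any dimension) | $\sqrt{\Gamma_0/T}$ | $2\Gamma_0$ | $R$ |

**Algorithm 2** (for equation $i$, with gain $\gamma=T/(16\Gamma)$).

1. At the times $k=tJ$, $1\le t\le T$, put $Y_t=x_{i,k}$ and form the regressors
$$\mu\varphi_i(\xi_{i,k}),\qquad x_{i,k-j}/\sigma\ \ (1\le j\le L+2),\qquad \psi_{l,k}/\sigma\ \ (1\le l\le4\lambda).$$
2. For $j=L+1$ and $j=L+2$, run Algorithm 1 with $g_t=-x_{i,k-j}$ and with all the other regressors as $Z_t$. Call the output $\hat c_j$.
3. Let $\hat q_i$ minimize $\sum_{j=L+1}^{L+2}(c_j(q)-\hat c_j)^2$ over $Q$.
4. If the dictionary consists of monomials, estimate the coefficient of each nonconstant monomial $\xi^\alpha$ by Algorithm 1. Take $g_t=\xi_{i,k}^\alpha$ and all the other regressors as $Z_t$. When $\xi^\alpha=x_{i,k-j}$, omit both copies of it from $Z_t$ and add $c_j(\hat q_i)$ to the output.

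Step 3 minimizes a polynomial of degree $2L+4$ in one variable. The features $\psi_{l,k}$ can be computed by the fast Fourier transform. For fixed $L$, the dictionary version therefore needs $O(N(m+\lambda)^2)$ arithmetic operations per order, apart from step 3.

### 4.2. Error bounds

For $0<\delta<1/2$, put
$$\varepsilon_N=\sqrt{\frac{\log(1/\delta)}N}+\frac\Gamma N+\frac{R_*}{\sigma\sqrt N}.$$

**Theorem 2 (orders).** *Assume (N) and (F). There is a constant $C$, depending only on $L$ and $\kappa$, such that for $N\ge C(\Gamma+\log(1/\delta))$ and each $i$,*
$$\mathbb P\Big(\mathcal E\cap\Big\{|\hat q_i-q_i|>C(1+\Lambda)\frac{\sigma}{\sigma_0}\,\varepsilon_N\Big\}\Big)\le\delta .$$

For Gaussian noise and a dictionary, the error is thus at most
$$C(1+\Lambda)\left(\sqrt{\frac{\log(1/\delta)}{N}}+\frac{(m+\lambda)\lambda}{N}\right).$$
The leading term does not involve the dimension $n$, the number of terms $m$, the noise level or the amplitude.

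*Proof.* **Step 1: the regression.** Equation (10) has the form (5) with $b=c_j(q_i)$. The error $e_t$ collects the terms with $l>4\lambda$, and $\mathcal H_{t-1}$ is generated by the entries preceding $x_{i,tJ}$.

Let $H=\sum_{j\le N}1/j\le1+\log N$. The coefficients of $\log^l(1-z)$ up to degree $N$ have absolute sum at most $H^l$. On $\mathcal E$ we therefore have $|\psi_{l,k}|\le2BH^l/l!$. Consequently,
$$\|e\|\le2B\sqrt N\,2^{-4\lambda}e^{2H}\le15BN^{5/2}2^{-4\lambda}\le\sigma .$$
The last step uses $e^\lambda\ge3NB/\sigma$ and $e^\lambda\ge6N$.

Each scalar regressor $x_{i,k-j}/\sigma$ or $\psi_{l,k}/\sigma$ has modulus at most $2e^\lambda$. By the Hadamard and Fischer inequalities, these regressors contribute at most $\Gamma_0$ to $\log\det V$. The block $\mu\varphi_i$ contributes at most $m\log(1+T\mu^2)\le2m\lambda$ in the dictionary version. It contributes at most $T\mu^2=\Gamma_0$ in the kernel version. Hence $\log\det V\le\Gamma$ on $\mathcal E$.

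By Lemma 1 and $\sum_{l\ge1}(q_i-1)^{2l}\le1/\kappa$,
$$\|\beta\|^2\le\sigma^2(7+1/\kappa)+TR_*^2/\Gamma_0 .$$

**Step 2: the instrument is large.** Let $k=tJ$ and $\rho=\rho_0/2$. The vector $V_{t-1}^{-1}\sum_{s<t}v_sZ_s$ is $\mathcal F_{k-J}$-measurable, and so are the $\psi_{l,k}$. The other entries of $Z_t$ do not involve the coordinate $x_{i,k-j}$ of $U$, because $j>L$. So $\hat v_t$ does not depend on that coordinate, and Lemma 2 gives
$$\mathbb P(|g_t-\hat v_t|<\rho\mid\mathcal F_{k-J})\le\tfrac12.\tag{11}$$
By the Azuma–Hoeffding inequality, outside an event of probability $e^{-T/8}$, at least $T/4$ indices satisfy $|g_t-\hat v_t|\ge\rho$.

On $\mathcal E$, (6) gives $\sum_t\log(1+\eta_t)\le\Gamma$. Since $\log(1+1/\gamma)\ge1/(2\gamma)$, at most $2\gamma\Gamma=T/8$ indices have $\eta_t>1/\gamma$. At every other index, the denominator of $r_t$ is at most $1+\gamma\eta_t\le2$.

Thus at least $T/8$ indices have $|r_t|\ge\rho/2$, and $\|r\|^2\ge T\rho^2/32$.

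**Step 3: conclusion.** The condition on $N$ ensures that $\gamma\ge1$, $T\ge32$ and $e^{-T/8}\le\delta/4$. On $\mathcal E$ we have $\log(1+\|g\|^2/\rho^2)\le C\lambda$. Apply Proposition 1 with $\delta/4$ in place of $\delta$ and with $\gamma=T/(16\Gamma)$. For both values of $j$, it gives
$$|\hat c_j-c_j(q_i)|\le C(\sigma/\rho_0)\,\varepsilon_N$$
on $\mathcal E$, outside an event of total probability $\delta$.

By step 3 of Algorithm 2, the pair $(c_j(\hat q_i))_j$ is at least as close to $(\hat c_j)_j$ as the true pair is. The triangle inequality and (4) finish the proof. ∎

Now let $f_i=\sum_\alpha\theta_\alpha\xi^\alpha$ have a dictionary of $m$ distinct monomials of degree at most $d$. To meet (F), normalize the features as $\xi^\alpha/(\sqrt mB^{|\alpha|})$.

For $\alpha\neq0$, let $\mathcal A_\alpha$ be the set of exponents $\alpha'\ge\alpha$ such that $\xi^{\alpha'}$ divides a monomial of the dictionary. Let $\nu\le2^dm$ be its size and $d_\alpha$ its largest degree. Put
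$$\rho_\alpha=\frac{B^{|\alpha|}}{\nu}\Big(\frac{\rho_0}{2\nu d^3B}\Big)^{d_\alpha}.$$

**Theorem 3 (parameters).** *In the dictionary version, under the conditions of Theorem 2 and with $C$ depending also on $d$,*
$$\mathbb P\big(\mathcal E\cap\{|\hat\theta_\alpha-\theta_\alpha|>C(\sigma/\rho_\alpha)\,\varepsilon_N\}\big)\le\delta .$$
*For linear systems $\rho_\alpha=\rho_0/2$, so each matrix entry obeys the same bound as the orders.*

*Proof.* We first establish a substitute for (11). Given $\mathcal F_{k-J}$, the difference $g_t-\hat v_t$ is a polynomial $P(U)$ of degree at most $d$. The coefficient of $\xi^\alpha$ in $P$ is $1$. Taylor's formula about $U$ gives
$$1=\sum_{\alpha'\in\mathcal A_\alpha}\frac{\partial^{\alpha'}P(U)\,(-U)^{\alpha'-\alpha}}{\alpha!\,(\alpha'-\alpha)!}.$$
If the window lies in the box, then some $\alpha'\in\mathcal A_\alpha$ satisfies
$$|\partial^{\alpha'}P(U)|\ge B^{|\alpha|-|\alpha'|}/\nu .\tag{12}$$

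Let $p$ be a univariate polynomial of degree at most $d$. The set $\{|p|<\varepsilon|p'|\}$ lies within distance $d\varepsilon$ of the complex roots of $p$, so it has length at most $2d^2\varepsilon$. By Lemma 2, for any derivative $\tilde P$ of $P$ and any coordinate derivative $\partial$,
$$\mathbb P\big(|\tilde P(U)|<\varepsilon|\partial\tilde P(U)|\ \big|\ \mathcal F_{k-J}\big)\le d^2\varepsilon/\rho_0 .$$

Each $\partial^{\alpha'}P$ is reached from $P$ by at most $d$ differentiations. Take $\varepsilon=\rho_0/(2\nu d^3)\le B$ and apply a union bound to these at most $\nu d$ steps. With conditional probability at least $1/2$,
$$|P(U)|\ge\varepsilon^{|\alpha'|}|\partial^{\alpha'}P(U)|\qquad\text{for all }\alpha'\in\mathcal A_\alpha .$$
Together with (12), this shows that with conditional probability at least $1/2$, either $|P(U)|\ge\rho_\alpha$ or the window leaves the box.

The second alternative does not occur on $\mathcal E$. The proof of Theorem 2 therefore applies with $\rho=\rho_\alpha$, since $\log(1+\|g\|^2/\rho_\alpha^2)\le C(\lambda+\log m)\le C\Gamma$.

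When $\xi^\alpha=x_{i,k-j}$, the estimated coefficient is $\theta_\alpha-c_j(q_i)$. The correction in step 4 adds an error of at most $C|\hat q_i-q_i|$, by Lemma 1. Theorem 2 and $\rho_\alpha\le\rho_0$ show that this error is within the stated bound. ∎

A constant term can be estimated by averaging $\Delta^{\hat q_i}x_{i,k}-\sum_{\alpha\ne0}\hat\theta_\alpha\xi_{i,k}^\alpha$ over $k$. By Lemma 1, its error on $\mathcal E$ is at most
$$\Big|\frac1N\sum_kw_{i,k}\Big|+CB|\hat q_i-q_i|+\sum_{\alpha\ne0}B^{|\alpha|}|\hat\theta_\alpha-\theta_\alpha| .$$

**Delays.** Take all monomials of degree at most $d$ in the window as the dictionary. Keep those whose estimates exceed the bound of Theorem 3, applied with $\delta/m$. Suppose that every nonzero coefficient exceeds twice its bound. Then on $\mathcal E$, outside an event of probability $\delta$, this recovers exactly the nonconstant terms of the equation, and hence the lags that occur in it. Delays between grid points, implemented by linear interpolation, also give polynomials in the window.

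The leading term in Theorem 2 cannot be improved, even when the equation is known.

**Theorem 4 (lower bound).** *Let $n=L=1$, $x_0=0$ and $f=-x_{k-1}$, with Gaussian noise of variance $\sigma^2$. Let $\delta\le1/16$ and $B=2\sigma\sqrt{2\log(2N/\delta)}$, and suppose that*
$$\varepsilon=\sqrt{\frac{\log(1/(8\delta))}{2N}}\le\frac14 .$$
*For every estimator $\hat q$ there is $q\in\{1,1-\varepsilon\}$ such that $\mathbb P_q(\mathcal E\cap\{|\hat q-q|\ge\varepsilon/2\})\ge\delta$.*

*Proof.* For $q=1$ we have $x_k=w_k$. For $q=1-\varepsilon$ we have $x_k+\sum_{j\ge1}d_jx_{k-j}=w_k$, where $d_1=\varepsilon$ and $d_j=c_j(q)$ for $j\ge2$. The latter weights are negative and sum to $-\varepsilon$. Hence $\sum_j|d_j|=2\varepsilon\le1/2$.

In both cases $\max|x_k|\le2\max|w_k|$, so $\mathbb P_q(\mathcal E)\ge1-\delta$. Moreover,
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_{1-\varepsilon})\le\frac N2\sum_jd_j^2\le2N\varepsilon^2 .$$
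The Bretagnolle–Huber inequality [20] gives, for every event $A$,
$$\mathbb P_1(A)+\mathbb P_{1-\varepsilon}(A^c)\ge\tfrac12e^{-2N\varepsilon^2}=4\delta .$$
Take $A=\{|\hat q-1|\ge\varepsilon/2\}$. Under one of the two orders, the error is at least $\varepsilon/2$ with probability at least $2\delta$. Removing $\mathcal E^c$ costs at most $\delta$. ∎

### 4.3. Non-commensurate and hyper fractional order systems

**Example 1. The fractional Lorenz system.** Write the state as $(x,y,z)$. The first equation has the single feature $y-x$. Theorem 1(a) gives
$$(y_1-x_1)(x_1-q_1x_0)=(y_0-x_0)\Big(x_2-q_1x_1+\tfrac12q_1(q_1-1)x_0\Big).$$
The other equations have the features $(x,\,xz+y)$ and $(xy,\,z)$, and each gives a polynomial of degree at most three. If $x_0,y_0,z_0\ne0$, three steps therefore yield a finite list that contains the true orders. The search in [1] uses 100 samples.

**Example 2. The other systems of [1].** Theorem 1(a) covers fourteen of the fifteen systems, with products of parameters treated as coefficients. The exception is the Duffing system, whose unknown frequency enters nonlinearly. Theorems 2 and 3 cover the thirteen autonomous polynomial systems. These include the hyperchaotic systems and the Chen system with orders above one.

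**Example 3. Linear systems.** Under the stability assumption of [8], Wiener's lemma shows that the impulse response is summable. So $\mathcal E$ has probability at least $1-\delta$ for some $B=O(\sqrt{\log(nN/\delta)})$. A union bound then gives
$$\|\hat q-q\|_\infty\le C(1+\|A\|)\left(\sqrt{\frac{\log(n/\delta)}N}+\frac{(n+\lambda)\lambda}N\right)$$
with probability at least $1-2\delta$. Marginally stable systems with polynomial growth satisfy the same bound, because $B$ enters only through $\lambda$.

**Example 4. Unknown equations.** Let the $f_i$ be globally Lipschitz and have norm at most $R$ in a reproducing kernel Hilbert space whose kernel is bounded by one. Gaussian kernels qualify, as do normalized Sobolev kernels of smoothness above half the window dimension.

Here $|f_i|\le R$ and $0\le c_j(-q_i)\le j+1$. Inverting (2) gives
$$|x_{i,k}|\le(N+1)^2\big(|x_{i,0}|+R+\max|w|\big).$$
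So $\mathcal E$ has probability at least $1-\delta$ for some $B$ polynomial in $N$ and $\log(n/\delta)$. The kernel version then estimates every order at the rate $N^{-1/2}$, with no assumption on the behaviour of the trajectory.

## 5. Conclusions

Without noise, the minimization problem of [1] reduces to one polynomial equation per component, provided the equations are linear in their parameters. With noise in the equations, the orders of a nonlinear non-commensurate system can be estimated from one trajectory at the optimal rate, even when the equations and delays are unknown. For polynomial systems the same recursion recovers the parameters and delays.

All results concern the discrete scheme (2) at a fixed step, and no simulations are reported. Three problems remain.

- **Measurement noise.** Here the noise enters the equations and the states are observed exactly. Errors in the observed states are not covered.
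- **Exponential growth.** The bounds allow bounded and polynomially growing trajectories. They give no information when $\log B$ is proportional to $N$.
- **Sharp constants.** We have not shown that the dependence on $\Lambda$ and $L$, the term $\Gamma/N$, or the constants $\rho_\alpha$ are optimal.
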